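\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\me}{\mathrm{me}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\Neq}{\mathrm{NEQ}}
\newcommand{\Ex}{\mathrm{EX}}
\newcommand{\Mir}{\mathrm{MIR}}
\newcommand{\Com}{\mathrm{COM}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Characterization of Optimal Strategies for\\ Binary Constraint System Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cleve and Mittal showed that a binary constraint system (BCS) game with a perfect entangled strategy has one that uses a maximally entangled state. They asked whether the same holds for optimal strategies, and whether the optimal value can be computed. We answer both questions for every finite set $\Gamma$ of allowed constraint types. If $\Gamma$ lies in one of four explicit classes, then maximally entangled states are always optimal and the value can be approximated in polynomial time. For every other $\Gamma$, there is a game in which maximally entangled states fall short by an amount independent of their dimension, and approximating the value to within a constant is as hard as the halting problem. The second alternative includes 2SAT, Horn and vertex cover constraints, for which perfect play can be decided in polynomial time. We also prove a dichotomy of this kind over every finite alphabet, for languages that contain the constants.
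\end{abstract}

%------------------------------------------------------------------------------%
\section{Binary constraint system games}\label{sec:games}
%------------------------------------------------------------------------------%

Games built from systems of constraints connect the study of Bell inequalities~\cite{Mermin,CHTW} with that of interactive proofs~\cite{JNVWY}. Cleve and Mittal~\cite{CM} defined these games for general binary constraints and characterized their perfect strategies. The subject of this paper is optimal play when no perfect strategy need exist.

A \textit{constraint language} is a finite set $\Gamma$ of nonempty relations $R\subseteq\{0,1\}^k$, where the arity $k\ge1$ may depend on $R$. A \textit{$\Gamma$-constraint} is obtained by substituting variables, not necessarily distinct, into a relation of $\Gamma$. We regard a constraint $c$ as a condition on its distinct variables, and write $|c|$ for their number. We disregard constraints that have no satisfying assignment, since the players always lose on them. A \textit{$\Gamma$-system} is a finite list of $\Gamma$-constraints, with repetitions allowed. For example, the \textit{magic square} is the system
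\begin{equation}\label{eq:ms}
\begin{array}{lll}
v_1\oplus v_2\oplus v_3=0,\quad & v_4\oplus v_5\oplus v_6=0,\quad & v_7\oplus v_8\oplus v_9=0,\\
v_1\oplus v_4\oplus v_7=0, & v_2\oplus v_5\oplus v_8=0, & v_3\oplus v_6\oplus v_9=1.
\end{array}
\end{equation}
We write $[v=0]$ and $[v=1]$ for the two unary constraints, and $\Neq(u,v)$ for $u\ne v$.

Each $\Gamma$-system defines a \textit{$\Gamma$-game}. Alice receives a uniformly random constraint $c$ from the list, and Bob receives a uniformly random variable $v$ of $c$. Alice answers with an assignment $a$ to the variables of $c$, and Bob with a bit $b_v$. They win if $a$ satisfies $c$ and $a_v=b_v$. We may assume that Alice's assignment always satisfies $c$.

The \textit{entangled value} $\omega^*$ is the supremum of the success probability over all finite-dimensional states and all POVM measurements. The value $\omega_\me$ is the same supremum with the state restricted to
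\[
\Phi=\frac1{\sqrt d}\sum_{j=1}^d|j\rangle|j\rangle ,
\]
where $d$ is arbitrary. The commuting-operator value is denoted by $\omega^\co$. Thus $\omega_\me\le\omega^*\le\omega^\co$.

It is convenient to give each constraint a nonnegative rational weight $w_c$. The \textit{size} of the weighted system, and the \textit{loss} of a strategy, are
\[
N=\sum_c w_c|c| \qquad\mbox{and}\qquad \sum_c w_c\sum_{v\in c}\Pr[a_v\ne b_v\mid c,v].
\]
We write $\ell^*$ and $\ell_\me$ for the infimum of the loss over the two classes of strategies. If each $c$ is listed a number of times proportional to $w_c|c|$, the resulting $\Gamma$-game has $\omega^*=1-\ell^*/N$ and $\omega_\me=1-\ell_\me/N$. (Alice may as well use her best measurement for all copies of $c$.) So weights add no generality. The constraints $[v=0]$ and $[v=1]$ have losses $\Pr[b_v=1]$ and $1-\Pr[b_v=1]$. When both are available, we can therefore add any rational multiple of $\Pr[b_v=1]$ to the loss, up to a known additive constant.

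Throughout, $\psi$ is the shared state, $\ev{O}=\langle\psi|O|\psi\rangle$, and identity factors in tensor products are omitted. Bob's measurement operator for $b_v=1$ is $P_v$. For arbitrary states we may assume that all measurements are projective, by Naimark's theorem. For the state $\Phi$ we may still assume that each $P_v$ is a projector, because the loss is affine in $P_v$ and the projectors are the extreme points of $\{P:0\preceq P\preceq I\}$. Let $\tau$ be the normalized trace and $\|X\|_2=\tau(X^\dagger X)^{1/2}$. Then
\[
(A\otimes B)\Phi=(I\otimes BA^T)\Phi,\qquad
\langle\Phi|A\otimes B|\Phi\rangle=\tau(A^TB),\qquad
\|(I\otimes B)\Phi\|=\|B\|_2 .
\]

%------------------------------------------------------------------------------%
\section{Perfect strategies and XOR games}\label{sec:known}
%------------------------------------------------------------------------------%

The theorem of Cleve and Mittal~\cite{CM} turns a perfect strategy into a finite-dimensional operator solution of the system, and hence into a perfect strategy with the state $\Phi$. For the system~(\ref{eq:ms}), Mermin's solution~\cite{Mermin} gives a perfect projective strategy with $d=4$ in which all of Bob's observables are traceless. Slofstra~\cite{Slofstra} showed that the existence of a perfect strategy is undecidable for parity constraints. For 2SAT and Horn constraints, on the other hand, a perfect entangled strategy exists only when a classical one does~\cite{Ji,AKS}, so the question is decidable in polynomial time.

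Optimal strategies are well understood for \textit{XOR games}, in which each player answers one bit and only the parity of the two bits matters. By Tsirelson's theorem~\cite{Tsirelson,CHTW}, such a game has an optimal strategy with the state $\Phi$, and $\omega^*=\omega^\co$ is the value of a semidefinite program.

For general games the value is uncomputable~\cite{JNVWY}. We use the version of this result with answers of constant size, due to Dong, Fu, Natarajan, Qin, Xu and Yao.

\begin{theorem}[\cite{DFNQXY}; see also Section~2 of \cite{CulfMastel}]\label{thm:re}
There are constants $k$ and $s_0<1$, and a computable map from Turing machines to two-player games $G$ with rational question probabilities and at most $k$ answers per question, with the following properties. If the machine halts, then $G$ has a perfect strategy with projective measurements on a state $\Phi$. Otherwise $\omega^*(G)\le s_0$.
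\end{theorem}

%------------------------------------------------------------------------------%
\section{General constraint languages}\label{sec:general}
%------------------------------------------------------------------------------%

Cleve and Mittal~\cite[Section~6.2]{CM} asked whether optimal strategies for BCS games can always use maximal entanglement, and how the optimal value can be computed. The two questions turn out to have the same answer for every language. Call $\Gamma$ \textit{easy} if at least one of the following holds:
\begin{enumerate}[(a)]
\item every relation of $\Gamma$ contains $0\cdots0$;
\item every relation of $\Gamma$ contains $1\cdots1$;
\item every relation of $\Gamma$ is closed under both coordinatewise AND and coordinatewise OR;
\item every relation of $\Gamma$ has the form $\{a,\bar a\}$, where $\bar a$ is the bitwise complement of $a$.
\end{enumerate}

\begin{theorem}\label{thm:main}
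Let $\Gamma$ be a constraint language.
\begin{enumerate}
\item If $\Gamma$ is easy, then every $\Gamma$-game has an optimal strategy with a maximally entangled state and satisfies $\omega^*=\omega^\co$. The value can be computed to within $2^{-r}$ in time polynomial in $r$ and the length of the system.
\item If $\Gamma$ is not easy, then all of the following hold.
\begin{enumerate}[(i)]
\item Some $\Gamma$-game has $\omega_\me<\omega^*$.
\item There are constants $s<s'$ and a computable map from Turing machines to $\Gamma$-games such that $\omega_\me\ge s'$ if the machine halts, and $\omega^*\le s$ if it does not.
\item Some $\Gamma$-game has $\omega^*<\omega^\co$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, part~2 applies to clauses of width two, to Horn clauses, and already to the vertex cover language $\{u\vee v,\ [v=0]\}$. The Max-Cut language $\{\Neq\}$ is easy. It ceases to be easy when we add a unary constraint, and even when we add the binary constraint that is always true.

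Section~\ref{sec:easy} proves part~1. For part~2 we establish two properties of weighted $\Gamma$-systems.
\begin{itemize}
\item[(G)] Some system has $\ell^*<\ell_\me$.
\item[(H)] There are constants $\kappa$ and $\gamma>0$ and a computable map from Turing machines to systems such that $\ell_\me\le\kappa$ if the machine halts, and $\ell^*\ge\kappa+\gamma$ if it does not. The total weight of each kind of constraint (up to renaming variables) does not depend on the machine.
\end{itemize}
Property (G) is statement (i). Property (H) gives (ii), since the size $N$ is then a constant. Statement (iii) follows from (ii) by a standard argument. The hierarchy of~\cite{NPA} gives computable upper bounds that converge to $\omega^\co$. If $\omega^\co=\omega^*$ held for all $\Gamma$-games, waiting for a bound below $s'$ would recognize exactly the machines that do not halt, which is impossible.

Section~\ref{sec:unary} proves (G) and (H) when the unary constraints are available, and Section~\ref{sec:remove} removes this assumption. Section~\ref{sec:large} treats larger alphabets.

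%------------------------------------------------------------------------------%
\section{Optimal strategies for the easy languages}\label{sec:easy}
%------------------------------------------------------------------------------%

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Each of (a)--(d) is inherited by the satisfiable constraints obtained by repeating variables. In cases (a) and (b) a constant strategy is perfect. In case (d), Alice's answer is a single bit that selects $a$ or $\bar a$. The game is then an XOR game, and Tsirelson's theorem applies.

In case (c), let $R_c$ be the set of satisfying assignments of $c$, and consider the linear program
\begin{equation}\label{eq:lp}
\min\ \sum_c w_c\sum_{v\in c}|q_{c,v}-p_v|
\qquad\mbox{subject to}\qquad p_v\in[0,1],\quad q_c\in\operatorname{conv}(R_c).
\end{equation}
Its optimum is a lower bound on the loss of any commuting-operator strategy: take $p_v$ and $q_{c,v}$ to be the probabilities that Bob and Alice assign $1$ to $v$.

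Conversely, take an optimal solution of~(\ref{eq:lp}). Among the distributions on $R_c$ with mean $q_c$, choose one that maximizes the expected squared Hamming weight. Its support is a chain. Indeed, moving mass from incomparable $a,a'$ to $a\wedge a'$ and $a\vee a'$ would preserve the mean and increase this expectation. Hence, for each $\theta\in[0,1)$, the assignment that sets $v=1$ exactly when $q_{c,v}>\theta$ belongs to the chain, and so to $R_c$. Let the players share a uniformly random $\theta$. Alice answers with this assignment, and Bob answers $1$ exactly when $p_v>\theta$. They disagree on $v$ with probability $|q_{c,v}-p_v|$. So some fixed $\theta$ gives a deterministic strategy, that is, one with $d=1$, whose loss is the optimum of~(\ref{eq:lp}).
\end{proof}

%------------------------------------------------------------------------------%
\section{Proving gaps and hardness with unary constraints}\label{sec:unary}
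%------------------------------------------------------------------------------%

\begin{theorem}\label{thm:unary}
Suppose that $\Gamma$ contains $\{0\}$, $\{1\}$, and a relation $R$ that fails to be closed under AND or fails to be closed under OR. Then $\Gamma$ satisfies {\rm(G)} and {\rm(H)}.
\end{theorem}

\begin{proof}
A gadget that simulates a constraint classically need not do so against entangled players. We avoid this difficulty with a gadget in which Alice has only one nontrivial question, so that we can condition on her answer.

A \textit{gadget} is a weighted system, possibly with private auxiliary variables, together with a fixed number called its \textit{offset}. Its \textit{excess} is the loss minus the offset. An \textit{exclusion gadget} $\Ex(x,y)$ is a gadget with the following two properties.
\begin{itemize}
\item[(S)] Alice's answers to one of its constraints are divided into classes $1$ and $2$ so that, in every strategy, the excess is at least
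$\Pr[\mbox{class }1,\ b_x=1]+\Pr[\mbox{class }2,\ b_y=1]$.
\item[(C)] If the state is $\Phi$ and $P_x,P_y$ are projectors with $P_xP_y=0$, then the gadget's other measurements can be chosen so that the excess is $0$.
\end{itemize}

\begin{lemma}\label{lem:exclusion}
Under the hypothesis of Theorem~\ref{thm:unary}, there is an exclusion gadget made of $\Gamma$-constraints.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exclusion}]
Let $R$ have arity $r$, and let $f(p)$ be the Hamming distance from $p\in\{0,1\}^r$ to $R$. There are $a,a'\in R$ with $f(a\wedge a')+f(a\vee a')>0=f(a)+f(a')$, so $f$ is not submodular. A function on the cube is submodular if it is submodular on every two-dimensional face. Hence, after permuting coordinates, there are bits $z_3,\dots,z_r$ such that $g(\xi,\eta)=f(\xi,\eta,z_3,\dots,z_r)$ satisfies
\begin{equation}\label{eq:super}
g(0,0)+g(1,1)>g(0,1)+g(1,0).
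\end{equation}
Let $\lambda$ be the affine function that agrees with $g$ at $00$, $01$ and $10$. It has integer coefficients, and $(g-\lambda)(1,1)\ge1$.

The gadget consists of $R(x,y,u_3,\dots,u_r)$ and the constraints $[u_l=z_l]$, all of weight $1$, together with unary constraints that contribute $-\lambda(\Pr[b_x=1],\Pr[b_y=1])$ plus a constant. That constant is the offset. For $a\in R$ define
\[
h_a(\xi,\eta)=|a_1-\xi|+|a_2-\eta|+\sum_{l\ge3}|a_l-z_l|-\lambda(\xi,\eta).
\]
This function is affine on $[0,1]^2$. At the four vertices it is an integer, and $\min_a h_a=g-\lambda$ there. So $h_a\ge0$ and $h_a(1,1)\ge1$. Since $h_a(1,0)+h_a(0,1)=h_a(0,0)+h_a(1,1)$, at least one of $h_a(1,0)$ and $h_a(0,1)$ is at least $1$. If the first is, then $h_a\ge\xi$ on the whole square, and we put $a$ in class $1$. Otherwise $h_a\ge\eta$, and we put $a$ in class $2$.

Let $p_v(a)$ be the probability that $b_v=1$ given that Alice answers $a$ to the constraint $R$. Bob's marginals do not depend on Alice's question, so $\Pr[b_v=1]=\mathbb E_a\,p_v(a)$. Using $|a_l-p|+|p-z_l|\ge|a_l-z_l|$ for the auxiliary variables, we see that the excess is at least $\mathbb E_a\,h_a(p_x(a),p_y(a))$. This proves (S).

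For (C), Bob answers $z_l$ for $u_l$. Alice measures the commuting projectors $P_x^T$ and $P_y^T$, and so learns the bits $(\xi,\eta)\ne(1,1)$ that Bob would give. She answers with an $a$ for which $h_a(\xi,\eta)=0$.
\end{proof}

The remainder of the proof of Theorem~\ref{thm:unary} uses only (S), (C) and the unary constraints.

Define the \textit{mirror gadget} $\Mir(x,x')$ to be $\Ex(x,x')$ with its weights doubled, plus unary constraints that add $1-\Pr[b_x=1]-\Pr[b_{x'}=1]$ to the excess. Let $\alpha=0$ if Alice's answer is in class $1$, and $\alpha=1$ otherwise. Conditioning on $\alpha$ in (S) shows that the excess of $\Mir(x,x')$ is at least
\begin{equation}\label{eq:mirror}
\Pr[\alpha\ne b_x]+\Pr[\alpha=b_{x'}].
\end{equation}
By (C), the excess can be made $0$ when the state is $\Phi$ and $P_{x'}=I-P_x$ is a projector.

Now let $G$ be any two-player game, with disjoint question sets for the two players and question distribution $\pi$. Write $\pi(q)$ for the marginal probability of a question $q$ of either player. For a parameter $M$, the system $S_M(G)$ has variables $(q,a)$ and $(q,a)'$ for each question $q$ and each answer $a$ to it. It consists of:
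\begin{itemize}
\item $\Mir((q,a),(q,a)')$ for all $q$ and $a$, with weight $M\pi(q)$;
\item $\Ex((q,a),(q,b))$ for all $q$ and $a<b$, with weight $M\pi(q)$;
\item $\Ex((x,a),(y,b))$ whenever $(a,b)$ loses on questions $(x,y)$, with weight $M\pi(x,y)$;
\item unary constraints that add $\pi(q)\rho_q$ to the excess for each $q$, where $\rho_q=1-\sum_a\ev{P_{q,a}}$.
\end{itemize}
Let $\varepsilon_{xy}\ge0$ be the sum of the unweighted excesses of the gadgets belonging to $x$, to $y$, and to the pair $(x,y)$. The excess of the whole system is
\begin{equation}\label{eq:excess}
\sum_{x,y}\pi(x,y)\,\bigl(M\varepsilon_{xy}+\rho_x+\rho_y\bigr).
\end{equation}

Suppose that $G$ has a perfect strategy on $\Phi$, with projectors $E_{x,a}$ for Alice and $F_{y,b}$ for Bob. Put $P_{x,a}=E_{x,a}^T$, $P_{y,b}=F_{y,b}$ and $P_{(q,a)'}=I-P_{q,a}$. For a losing pair with $\pi(x,y)>0$ we have $\tau(P_{x,a}P_{y,b})=0$, and hence $P_{x,a}P_{y,b}=0$. By (C), this gives a strategy for $S_M(G)$ on $\Phi$ with excess $0$. We call it the \textit{honest} strategy.

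\medskip
\noindent\textbf{Property (H).}
Let $G$ be as in Theorem~\ref{thm:re}, and take any projective strategy for $S_M(G)$. For $u=(q,a)$, let $A_u$ be Alice's projector for $\alpha=1$ in $\Mir(u,u')$. We define a strategy for $G$ on the same state. On question $y$, Bob measures $P_{y,1},P_{y,2},\dots$ in turn and answers with the first index that gives outcome $1$. If there is none, he answers arbitrarily. Alice does the same with $A_{x,1},A_{x,2},\dots$.

Fix $(x,y)$, and suppose first that $\varepsilon=\varepsilon_{xy}\le1$. Write $\approx$ for equality of vectors or numbers up to $O(\varepsilon^{1/4})$, with a constant depending only on $k$. By~(\ref{eq:mirror}), $\|A_u\psi-P_u\psi\|^2\le\varepsilon$ whenever $u$ is $(x,a)$ or $(y,b)$. Suppose that two such variables $u,v$ are joined by a gadget $\Ex(u,v)$, and let $C$ be Alice's projector for class $1$ in it. By (S), both $CP_u\psi$ and $(I-C)P_v\psi$ have norm at most $\sqrt\varepsilon$. Therefore $|\langle P_u\psi,P_v\psi\rangle|\le2\sqrt\varepsilon$, and
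\[
\|A_uP_v\psi\|^2=\langle A_u\psi,P_v\psi\rangle\le3\sqrt\varepsilon .
\]
The same holds with $u$ and $v$ exchanged. In either order, then,
\begin{equation}\label{eq:orth}
A_uP_v\psi\approx0,\qquad P_vP_u\psi\approx0,\qquad A_uA_v\psi\approx0 .
\end{equation}
By induction on $j$, the second of these relations gives
\[
(I-P_{y,j})\cdots(I-P_{y,1})\psi\approx(I-P_{y,1}-\dots-P_{y,j})\psi .
\]
So Bob's Kraus operator $K_b=P_{y,b}(I-P_{y,b-1})\cdots(I-P_{y,1})$ satisfies $K_b\psi\approx P_{y,b}\psi$. The probability that he finds no index is $1-\sum_b\|K_b\psi\|^2\approx\rho_y$. Likewise Alice's Kraus operators satisfy $J_a\psi\approx A_{x,a}\psi$, and she finds no index with probability $\approx\rho_x$. For a losing pair $(a,b)$, the first relation in~(\ref{eq:orth}) gives
\[
J_aK_b\psi\approx P_{y,b}J_a\psi\approx A_{x,a}P_{y,b}\psi\approx0 .
\]
Hence, for a constant $K$ depending only on $k$,
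\[
\Pr[\mbox{lose}\mid x,y]\le\rho_x+\rho_y+K\varepsilon_{xy}^{1/4}.
\]
If we take $K\ge2k$, this also holds when $\varepsilon_{xy}>1$, because $\rho_q\ge1-k$. By~(\ref{eq:excess}), the excess is at least
\[
1-\omega^*(G)-\sup_{\varepsilon\ge0}\,(K\varepsilon^{1/4}-M\varepsilon).
\]
Fix $M$ so large that the supremum is at most $\gamma=(1-s_0)/2$. If the machine does not halt, every strategy has excess at least $\gamma$. If it halts, the honest strategy has excess $0$.

Finally, we may give every question exactly $k$ answers, with the added answers always losing. For each winning pair $(a,b)$ on $(x,y)$, add an exclusion gadget of weight $M\pi(x,y)$ on two fresh variables. This leaves the least excess unchanged, and it makes the offset and the total weight of each kind of constraint independent of $G$. This proves (H).

\medskip
\noindent\textbf{Property (G).}
Let $G$ be the game of the magic square~(\ref{eq:ms}), in which Alice has four answers and Bob has two, and let $S=S_4(G)$. Consider a strategy for $S$ on $\Phi$ with Bob's measurements projective, and let $\delta$ be its excess.

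For a gadget $\Ex(u,v)$, let $C$ be the transpose of Alice's POVM element for class $1$. Since $0\preceq C\preceq I$, the excess of this gadget is at least
\[
\tau(CP_u)+\tau((I-C)P_v)\ \ge\ \|P_uC\|_2^2+\|(I-C)P_v\|_2^2\ \ge\ \tfrac12\|P_uP_v\|_2^2 .
\]
Also, $T_q=\sum_aP_{q,a}$ satisfies $\|I-T_q\|_2^2=\rho_q+2\sum_{a<b}\|P_{q,a}P_{q,b}\|_2^2$. With $M=4$ we obtain
\begin{equation}\label{eq:linear}
\delta\ \ge\ \sum_q\pi(q)\|I-T_q\|_2^2+2\sum_{x,y}\pi(x,y)\sum_{(a,b)\ \mathrm{losing}}\|P_{x,a}P_{y,b}\|_2^2\ \ge\ 0 .
\end{equation}

Now let $X\approx Y$ mean $\|X-Y\|_2=O(\sqrt\delta)$, with an absolute constant. For $j=1,\dots,9$ put $B_j=I-2P_{j,1}$, which is a unitary involution. If the equation $x$ contains $v_j$, then~(\ref{eq:linear}) gives $B_jP_{x,a}\approx(-1)^{a_j}P_{x,a}$ for each answer $a$. (When $a_j=1$, use $I-P_{j,1}\approx P_{j,0}$.) Apply this to the three variables of $x$, sum over $a$, and use $T_x\approx I$. The product of the three operators $B_j$ is then $\approx\pm I$, with the sign prescribed by $x$. Consequently
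\[
B_1B_4B_2B_5\approx B_7B_8\approx B_9\approx-B_3B_6\approx-B_1B_2B_4B_5 ,
\]
and so $B_2B_4+B_4B_2\approx0$. Put $P=P_{2,1}$ and $Q=B_4PB_4$. Since $P(B_2B_4+B_4B_2)P=-2PB_4P$, we have $\tau(PQ)=\|PB_4P\|_2^2=O(\delta)$. On the other hand, $0\le\tau((I-P)(I-Q))=1-2\tau(P)+\tau(PQ)$. So for some rational constant $t>0$,
\begin{equation}\label{eq:lock}
\tau(P)\le\tfrac12+\delta/t .
\end{equation}

Let $S'$ be $S$ together with the constraint $[(2,1)=1]$, of weight $t$. By~(\ref{eq:lock}), every strategy on $\Phi$ has $\delta+t(1-\tau(P))\ge t/2$. The honest strategy built from Mermin's solution has $\delta=0$ and $\tau(P)=1/2$. It therefore attains $\ell_\me$ for both $S$ and $S'$.

Keep the honest measurements and let the state vary. The two losses are then $\ev{L}$ and $\ev{L+t(I-P)}$, for a Hermitian operator $L$. If $\ell^*=\ell_\me$ held for both systems, $\Phi$ would minimize both expectations, and so would be an eigenvector of both operators. It would then be an eigenvector of $I\otimes P$, which forces $P$ to be a scalar. But $P$ has rank $2$ in dimension $4$. Hence $S$ or $S'$ has $\ell^*<\ell_\me$.
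\end{proof}

%------------------------------------------------------------------------------%
\section{Removing the unary constraints}\label{sec:remove}
%------------------------------------------------------------------------------%

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $\Gamma$ be a language that is not easy. Some relation omits $0\cdots0$, and some relation omits $1\cdots1$. If no relation omits both, then substituting a single variable into these two relations gives $[v=1]$ and $[v=0]$. Otherwise, take a tuple $a$ in a relation that omits both, and substitute $x$ at the zeros of $a$ and $y$ at its ones. The resulting constraint is satisfied either by $01$ alone, or by $01$ and $10$ alone. So at least one of the following is available:
\begin{equation}\label{eq:three}
\mbox{both unary constraints;}\qquad\mbox{the constraint }(x,y)=(0,1);\qquad \Neq(x,y).
\end{equation}

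\medskip
\noindent\textbf{Case 1: Some relation is not closed under complement.}
We replace each unary constraint on $v$ by a $\Gamma$-system on $v$ and private auxiliary variables. In every strategy, the loss of the replacement will be at least the loss of the unary constraint. Equality will hold when Alice's answers in the replacement, and Bob's answers for the auxiliary variables, are suitable constants. Such a replacement preserves both $\ell^*$ and $\ell_\me$. Since $\Gamma$ fails condition (c), Theorem~\ref{thm:unary} applies to $\Gamma\cup\{\{0\},\{1\}\}$, and (G) and (H) for $\Gamma$ will follow.

In the first alternative of~(\ref{eq:three}) there is nothing to do. In the second, use $(v,y)=(0,1)$ and $(x,v)=(0,1)$. In the third, choose $R\in\Gamma$ and $a\in R$ with $\bar a\notin R$. Substituting $x$ and $y$ as above gives a constraint $T$, on one or both of these variables, that accepts $(x,y)=(0,1)$ and rejects $(1,0)$. Let $\eta$ be the total loss of $\Neq(x,y)$ and $T$. We claim that
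\begin{equation}\label{eq:pin}
\Pr[b_x=1]\le16\eta\qquad\mbox{and}\qquad\Pr[b_y=0]\le16\eta .
\end{equation}
Assume that the strategy is projective, and put $\phi=P_x\psi$ and $\phi'=(I-P_y)\psi$. Let $A$ be Alice's projector for the answer $(1,0)$ to $\Neq(x,y)$. The loss of that constraint is $\delta_1^2+\delta_2^2$, where $\delta_1=\|\phi-A\psi\|$ and $\delta_2=\|\phi'-A\psi\|$. If $T$ is unary, its loss is $\|\phi\|^2$ or $\|\phi'\|^2$, and~(\ref{eq:pin}) follows from $\|\phi-\phi'\|\le\delta_1+\delta_2$. Otherwise let $C$ and $C'$ be Alice's projectors for $a_x=1$ and $a_y=0$ in $T$, so that $CC'=0$. The loss of $T$ is $\delta_3^2+\delta_4^2$, where $\delta_3=\|\phi-C\psi\|$ and $\delta_4=\|\phi'-C'\psi\|$. The vectors $C\psi$ and $C'\psi$ are orthogonal, so each has norm at most $\|C\psi-C'\psi\|\le\sum_i\delta_i$. Hence $\|\phi\|$ and $\|\phi'\|$ are at most $2\sum_i\delta_i\le4\sqrt\eta$, as claimed.

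Replace $[v=1]$ by $\Neq(v,x)$ with weight $1$, together with $\Neq(x,y)$ and $T$ with weight $16$. The loss of $\Neq(v,x)$ is at least
\[
\bigl(\Pr[b_v=0]-\Pr[a_v=0]\bigr)+\bigl(\Pr[a_x=1]-\Pr[b_x=1]\bigr)=\Pr[b_v=0]-\Pr[b_x=1].
\]
By~(\ref{eq:pin}), the replacement has loss at least $\Pr[b_v=0]$. Equality holds if both players use $x=0$ and $y=1$. The constraint $[v=0]$ is replaced in the same way, using $\Neq(v,y)$.

\medskip
\noindent\textbf{Case 2: Every relation is closed under complement.}
Only the third alternative of~(\ref{eq:three}) is possible, so $\Neq$ is available. Since $\Gamma$ fails condition (d), some relation $R$ contains tuples $a$ and $a'\notin\{a,\bar a\}$. Choose one coordinate where they agree and one where they differ. On these two coordinates, the tuples $a,\bar a,a',\bar a'$ take all four pairs of values. Let $\Com(z,v)$ be $R$ with $z$ and $v$ in these coordinates and private variables elsewhere. If the state is $\Phi$ and $P_z,P_v$ are commuting projectors, then $\Com(z,v)$ can be played with loss $0$: both players measure the two bits and extend them to a tuple of $R$ by a fixed rule.

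For the converse direction we need two estimates. Put $B_v=I-2P_v$.

\begin{lemma}\label{lem:com}
Suppose that $P_z$ and $P_v$ are projectors. Let $D=(B_v+B_z)/2$ and $\mu_v=\|[B_z,B_v]\psi\|$.
\begin{enumerate}[(a)]
\item If $\Com(z,v)$ has loss $\varepsilon$, then $\mu_v\le6\sqrt\varepsilon$.
\item The loss of $\Neq(v,z)$ is at least $\ev{D^2}-\mu_v/4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:com}]
For (a), dilate Alice's measurement, which does not change $\mu_v$. Her bits for $z$ and $v$ then come from commuting $\pm1$-valued observables $A_z$ and $A_v$. The numbers $\delta_z=\|(A_z-B_z)\psi\|$ and $\delta_v=\|(A_v-B_v)\psi\|$ satisfy $\delta_z^2+\delta_v^2\le4\varepsilon$. Both $B_zB_v\psi$ and $B_vB_z\psi$ are within $\delta_z+\delta_v$ of $A_zA_v\psi$. So $\mu_v\le2(\delta_z+\delta_v)\le6\sqrt\varepsilon$.

For (b), let $C=(B_v-B_z)/2$. Then $C^2+D^2=I$ and $DC=-CD=[B_z,B_v]/4$. The loss is $1-\ev{A\otimes C}$, where the Hermitian contraction $A$ is Alice's observable for $v$. Write $C=C^3+D\cdot DC$. We have $\ev{A\otimes C^3}\le\|C\psi\|^2=1-\ev{D^2}$, and the second term contributes at most $\|DC\psi\|=\mu_v/4$.
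\end{proof}

\noindent\textit{Property (H) in Case 2.}
The language $\{\Neq,\{1\}\}$ is not easy and falls under Case~1, so it satisfies (H). Let $S$ be a system over that language, of size $N$. Let $d_v$ be the total weight of the constraints containing $v$, so that $\sum_vd_v=N$. Form a $\Gamma$-system $S'$ as follows. Introduce one new variable $z$, replace each $[v=1]$ by $\Neq(v,z)$, and add $\Com(z,v)$ with weight $Md_v$ for each variable $v$ of $S$. Setting $z=0$ shows that $\ell_\me(S')\le\ell_\me(S)$.

Conversely, take a projective strategy for $S'$, and let $\varepsilon_v$ be its loss on $\Com(z,v)$. Before the game begins, measure $B_z$ and give the outcome $\beta\in\{0,1\}$ to both players. They then play $S$ with their old measurements, complementing all answers if $\beta=1$. (On $[v=1]$ Alice simply answers $1$.) This is a mixture of two ordinary strategies for $S$.

In a constraint $\Neq$ of $S$, the effect is to replace $B_v$ by $(B_v+B_zB_vB_z)/2$. This changes the probability of disagreement on $v$ by at most $\mu_v/4$. The constraint $[v=1]$ is lost when Bob's measured bit equals $\beta$. This has probability $(1+\operatorname{Re}\ev{B_zB_v})/2=\ev{D^2}$, which by Lemma~\ref{lem:com}(b) exceeds the old loss of $\Neq(v,z)$ by at most $\mu_v/4$. By Lemma~\ref{lem:com}(a), the new loss therefore exceeds the old one by at most
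\[
\sum_vd_v\bigl(\tfrac32\sqrt{\varepsilon_v}-M\varepsilon_v\bigr)\le N/M .
\]
Thus $\ell^*(S')\ge\ell^*(S)-N/M$. Choosing the constant $M\ge2N/\gamma$ proves (H) for $\Gamma$, with gap $\gamma/2$.

\medskip
\noindent\textit{Property (G) in Case 2.}
For rational $t\in(0,1]$, let $S_t$ have the constraints
\[
\Neq(1,2),\quad\Neq(2,3),\quad\Neq(3,1),\quad\Com(z,1),\quad\Com(z,2)
\]
with weight $1$, and $\Neq(1,z)$ with weight $t$. We assume that $\ell_\me(S_t)=\ell^*(S_t)=\ell$, and derive a contradiction for small $t$. All implied constants depend only on $\Gamma$.

Choose a strategy on $\Phi$, projective for Bob, with loss at most $\ell+t^4$. With these measurements fixed, the loss is $\ev{L}$ for an operator $L$ with $\ell I\preceq L\preceq O(1)I$. It follows that $\|(L-\ell)\Phi\|=O(t^2)$. Let $A_{c,v}$ be the transpose of Alice's observable for $v$ in $c$, which is a Hermitian contraction. Then $L\Phi=(I\otimes W)\Phi$, where $W=\sum_cw_c\sum_{v\in c}(I-B_vA_{c,v})/2$. The Hermitian part of $W$ is
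\begin{equation}\label{eq:H}
H=\frac14\sum_cw_c\sum_{v\in c}\bigl((A_{c,v}-B_v)^2+I-A_{c,v}^2\bigr),
\qquad\mbox{and}\qquad\|H-\ell I\|_2=O(t^2).
\end{equation}
Each constraint contributes a positive semidefinite operator to $H$, whose normalized trace is the weighted loss of that constraint.

Write $H=H_\triangle+H_\Com+tH_1$ according to the three groups of constraints. Let $A_i$ be the operator $A_{c,i}$ for $c=\Neq(i,i+1)$, with indices modulo $3$, and put $\ell_0=3-3\sqrt3/2$. Then $H_\triangle=3I-\frac14\sum_i\{A_i,B_i-B_{i+1}\}$, where braces denote the anticommutator. Expanding the squares verifies that
\begin{equation}\label{eq:sos}
4\sqrt3\,(H_\triangle-\ell_0I)=\sum_i(\sqrt3A_i-B_i+B_{i+1})^2+3\sum_i(I-A_i^2)+(B_1+B_2+B_3)^2 .
\end{equation}
So $F=H_\triangle+H_\Com-\ell_0I$ is positive semidefinite.

For comparison, take traceless qubit observables with $B_1+B_2+B_3=0$, let $A_i=(B_i-B_{i+1})/\sqrt3$, and let both players set $z=0$. This strategy has loss $\ell_0+t/2$. Our chosen strategy therefore satisfies
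\begin{equation}\label{eq:bench}
\tau(F)+t\,\tau(H_1)\le t/2+t^4 .
\end{equation}
In particular $\tau(F)=O(t)$. Let $\approx$ now denote equality up to $O(\sqrt t)$, in the norm $\|\cdot\|_2$ for operators. By~(\ref{eq:sos}) and Lemma~\ref{lem:com}(a),
\[
B_1+B_2\approx-B_3,\qquad [B_z,B_1]\approx0,\qquad[B_z,B_2]\approx0 .
\]
Squaring the first relation gives $\{B_1,B_2\}\approx-I$, and so $B_2B_1B_2\approx-B_1-B_2$. Since $\tau(B_zB_2B_1B_2)\approx\tau(B_zB_1)$, we get $2\tau(B_zB_1)+\tau(B_zB_2)\approx0$. The same holds with $1$ and $2$ exchanged, so $\tau(B_zB_1)\approx0$. Thus $D=(B_1+B_z)/2$ has $\tau(D^2)\approx1/2$, and Lemma~\ref{lem:com}(b) gives $\tau(H_1)\ge1/2-O(\sqrt t)$. Substituting this into~(\ref{eq:bench}) yields
\[
\tau(H_1)\approx\tfrac12\qquad\mbox{and}\qquad\tau(F)=O(t^{3/2}).
\]

By~(\ref{eq:H}), $\tau(HD^2)-\tau(H)\tau(D^2)=O(t^2)$. Since $F\succeq0$ and $0\preceq D^2\preceq I$, we also have $|\tau(FD^2)-\tau(F)\tau(D^2)|\le\tau(F)=O(t^{3/2})$. Subtracting and dividing by $t$ gives
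\[
\tau(H_1D^2)\approx\tau(H_1)\tau(D^2)\approx\tfrac14 .
\]
However, $H_1=I-\{A,C\}/2$ for a contraction $A$, where $C=(B_1-B_z)/2$ and $DC=-CD\approx0$. Therefore $\tau(H_1D^2)\approx\tau(D^2)\approx\frac12$. For sufficiently small $t$ this is a contradiction, and (G) follows.
\end{proof}

%------------------------------------------------------------------------------%
\section{Larger alphabets}\label{sec:large}
%------------------------------------------------------------------------------%

The definitions of games and losses make sense over any finite alphabet $\Sigma$. For a constraint $c$, let $f_c(p)$ be the Hamming distance from an assignment $p$ to the nearest assignment that satisfies $c$.

A \textit{type} is an ordered pair $\sigma=(\sigma_0,\sigma_1)$ of distinct letters, and $\bar\sigma$ denotes its reversal. A \textit{tournament} selects one of $\sigma$ and $\bar\sigma$ for every $\sigma$. It defines commutative idempotent operations $\sqcap$ and $\sqcup$ on $\Sigma$, by $\sigma_0\sqcap\sigma_1=\sigma_0$ and $\sigma_0\sqcup\sigma_1=\sigma_1$ for each selected $\sigma$. Call $\Gamma$ \textit{tournament submodular} if there is a tournament for which all $\Gamma$-constraints $c$ and all assignments $p,q$ satisfy
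\[
f_c(p\sqcap q)+f_c(p\sqcup q)\le f_c(p)+f_c(q).
\]

\begin{theorem}\label{thm:large}
Let $\Gamma$ be a finite language over $\Sigma$ that contains every singleton unary relation. If $\Gamma$ is tournament submodular, then every $\Gamma$-game has a deterministic strategy that attains $\omega^\co$, and this value is computable in polynomial time. Otherwise, statements (i)--(iii) of Theorem~\ref{thm:main} hold for $\Gamma$.
\end{theorem}

\begin{proof}
The least loss of a deterministic strategy is $\min_p\sum_cw_cf_c(p)$. The basic linear relaxation of this problem minimizes $\sum_cw_c\,\mathbb E_{p\sim\nu_c}f_c(p)$ over distributions $\nu_c$ on assignments to the variables of $c$, subject to the marginal of $\nu_c$ on each variable $v$ being independent of $c$. Kolmogorov, Thapper and \v Zivn\'y~\cite{KTZ} proved that this relaxation is exact for finite-valued cost functions with a symmetric binary fractional polymorphism. In the tournament submodular case, the uniform distribution on $\{\sqcap,\sqcup\}$ is such a polymorphism.

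Given a commuting-operator strategy, define $\nu_c$ by sampling Alice's answer $a$ and then, independently for each $v\in c$, Bob's answer conditioned on $a$. The marginals are Bob's own, and the objective is at most the loss of the strategy. This proves the first assertion.

Now suppose that $\Gamma$ is not tournament submodular. We can confine Bob's answer for a variable $v$ to a type $\sigma$, and read $\sigma_0$ and $\sigma_1$ as the bits $0$ and $1$. To do so, add $[v=\sigma_0]$ and $[v=\sigma_1]$, each with weight equal to the total weight $d_v$ of the existing constraints on $v$. They contribute $d_v(1+\Pr[b_v\notin\{\sigma_0,\sigma_1\}])$ to the loss. So changing Bob's other answers to $\sigma_0$ never increases the loss, and $\ell^*$ and $\ell_\me$ equal those of the confined problem up to a known constant. The singletons also supply both unary constraints on the bit. By the proof of Theorem~\ref{thm:unary}, it now suffices to construct an exclusion gadget on two variables of the same type.

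Write $\sigma\sim\sigma'$ if some $f_c$, with two variables confined to $\sigma$ and $\sigma'$ and the others fixed, satisfies~(\ref{eq:super}). In that case the proof of Lemma~\ref{lem:exclusion} applies, with the distance between two letters taken to be $0$ or $1$. It gives an exclusion gadget, and hence a mirror gadget, between variables of types $\sigma$ and $\sigma'$.

Consider the graph on types whose edges are the pairs $\sigma\sim\sigma'$ (loops included) and the pairs $\{\sigma,\bar\sigma\}$. Suppose that it is bipartite. Then one side is a tournament containing no related types. Each $f_c$ is therefore submodular on every cube whose free coordinates range over selected types. Any two assignments $p,q$ lie in such a cube, so $\Gamma$ is tournament submodular, contrary to assumption.

Hence there is a closed walk $\sigma^0,\sigma^1,\dots,\sigma^m=\sigma^0$ of odd length $m$. Not all of its edges can be reversals, so we may assume that $\sigma^{m-1}\sim\sigma^m$. Let $x$ and $y$ have type $\sigma^0$, and put $u_0=x$. For $1\le i<m$, if the $i$th edge is a reversal, let $u_i$ be the variable $u_{i-1}$ read in type $\sigma^i$, which complements its bit. Otherwise let $u_i$ be a new variable of type $\sigma^i$, and add $\Mir(u_{i-1},u_i)$. Finish with $\Ex(u_{m-1},y)$.

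Since $m-1$ is even, the choice $P_{u_i}=I-P_{u_{i-1}}$ gives $P_{u_{m-1}}=P_x$, and so proves (C). Property (S) concerns only probabilities, so we may check it for projective strategies. By~(\ref{eq:mirror}), a mirror gadget with excess $e_i$ gives $\|(P_{u_i}+P_{u_{i-1}}-I)\psi\|\le\sqrt{2e_i}$. Thus $\|(P_{u_{m-1}}-P_x)\psi\|^2\le2m\sum_ie_i$. If $C$ is Alice's projector for class $1$ in the last gadget, then
\[
\|CP_x\psi\|^2\le2\|CP_{u_{m-1}}\psi\|^2+4m\sum_ie_i .
\]
Multiplying all the weights by $4m$ gives (S).
\end{proof}

%------------------------------------------------------------------------------%
\section{Conclusion}\label{sec:conclusion}
%------------------------------------------------------------------------------%

\subsection{Related work}

The closest hardness results concern particular families of languages. Culf and Mastel~\cite{CulfMastel} proved hardness with perfect completeness for every binary language whose satisfiability problem is NP-complete, and they raised the case of imperfect completeness as an open problem. Taller and Vidick~\cite{TV} proved hardness for three-variable parity constraints, and perfect completeness for linear systems is treated in~\cite{LIN}. Cleve, Culf and Taller~\cite{CCT} proved hardness for tilted XOR games and several variants, including oracularised ones. Their work overlaps with statement (ii) for parity constraints on at most two variables. These papers also give stronger completeness guarantees or results on succinctly presented games, which we do not. Theorem~\ref{thm:main} covers all binary languages, and its only external hardness input is Theorem~\ref{thm:re}.

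Maximally entangled states are known to be suboptimal for some Bell inequalities~\cite{VW}. The tilted CHSH game~\cite{AMP}, whose optimal strategy uses a partially entangled state, can be written as a parity BCS game. So an instance of statement (i) for one language is implicit in that work, and our use of a small extra weight follows the idea of tilting. Lalonde~\cite{Lalonde} showed that, for general games, maximal entanglement need not suffice even for perfect play. In the other direction, nearly perfect strategies for synchronous and BCS games can be rounded to maximally entangled ones at some cost~\cite{Vidick,Paddock}. We know of no earlier classification of the languages for which maximal entanglement is always optimal.

Theorem~\ref{thm:main} is an entangled counterpart of Creignou's dichotomy for maximum satisfiability~\cite{Creignou}, and several ingredients of the proof have earlier sources. Extracting a two-variable gadget from a failure of submodularity is standard for classical valued constraints~\cite{CCJK}. The graph of ordered pairs in Section~\ref{sec:large} is modelled on that of Kolmogorov and \v Zivn\'y~\cite{KZ}. The encoding of a game by orthogonal projectors comes from Man\v cinska, Roberson and Varvitsiotis~\cite{MRV}, and a gap-preserving version for independent set games appears in~\cite{MSSV}. The constraint $\Com$ is a commutativity gadget in the sense of~\cite{Ji,CulfMastel}.

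\subsection{Open questions}

Theorem~\ref{thm:large} assumes that the constants are available. Without them, the binary case already has the additional easy class (d). Which further classes appear over larger alphabets?

We have not tried to optimize the gap in statement (ii). It would be interesting to find the best computable approximation for a specific language, such as vertex cover. We also do not know whether every language that is not easy has a game whose value is not attained in any finite dimension.

\begin{thebibliography}{99}

\bibitem{AMP} A.~Ac\'in, S.~Massar and S.~Pironio. Randomness versus nonlocality and entanglement. \textit{Phys.\ Rev.\ Lett.} 108:100402, 2012.

\bibitem{AKS} A.~Atserias, P.~G.~Kolaitis and S.~Severini. Generalized satisfiability problems via operator assignments. \textit{J.\ Comput.\ Syst.\ Sci.} 105:171--198, 2019.

\bibitem{CCT} R.~Cleve, E.~Culf and A.~Taller. XOR games at full tilt: the hardness of binary nonlocal games. arXiv:2607.06876, 2026.

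\bibitem{CHTW} R.~Cleve, P.~H\o yer, B.~Toner and J.~Watrous. Consequences and limits of nonlocal strategies. \textit{Proc.\ CCC}, 2004. arXiv:quant-ph/0404076.

\bibitem{CM} R.~Cleve and R.~Mittal. Characterization of binary constraint system games. arXiv:1209.2729, 2012.

\bibitem{CCJK} D.~Cohen, M.~Cooper, P.~Jeavons and A.~Krokhin. The complexity of soft constraint satisfaction. \textit{Artificial Intelligence} 170(11):983--1016, 2006.

\bibitem{Creignou} N.~Creignou. A dichotomy theorem for maximum generalized satisfiability problems. \textit{J.\ Comput.\ Syst.\ Sci.} 51(3):511--522, 1995.

\bibitem{CulfMastel} E.~Culf and K.~Mastel. RE-completeness of entangled constraint satisfaction problems. arXiv:2410.21223, 2024.

\bibitem{DFNQXY} Y.~Dong, H.~Fu, A.~Natarajan, M.~Qin, H.~Xu and P.~Yao. The computational advantage of MIP$^*$ vanishes in the presence of noise. \textit{Proc.\ CCC}, 2024. arXiv:2312.04360, Section~6.

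\bibitem{Ji} Z.~Ji. Binary constraint system games and locally commutative reductions. arXiv:1310.3794, 2013.

\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. MIP$^*$=RE. arXiv:2001.04383, 2020.

\bibitem{KTZ} V.~Kolmogorov, J.~Thapper and S.~\v Zivn\'y. The power of linear programming for general-valued CSPs. \textit{SIAM J.\ Comput.} 44(1):1--36, 2015.

\bibitem{KZ} V.~Kolmogorov and S.~\v Zivn\'y. The complexity of conservative valued CSPs. \textit{J.\ ACM} 60(2):10, 2013.

\bibitem{Lalonde} O.~Lalonde. Maximally entangled states are not complete for pseudo-telepathy. arXiv:2608.05378, 2026.

\bibitem{LIN} \textit{LIN-MIP$^*$ = RE with perfect completeness and optimal communication.} arXiv:2612.47756.

\bibitem{MRV} L.~Man\v cinska, D.~E.~Roberson and A.~Varvitsiotis. On deciding the existence of perfect entangled strategies for nonlocal games. \textit{Chicago J.\ Theoret.\ Comput.\ Sci.}, Article~5, 2016.

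\bibitem{MSSV} L.~Man\v cinska, P.~Spaas, T.~Spirig and M.~Vernooij. Gap-preserving reductions and RE-completeness of independent set games. arXiv:2505.05253, 2025.

\bibitem{Mermin} N.~D.~Mermin. Simple unified form for the major no-hidden-variables theorems. \textit{Phys.\ Rev.\ Lett.} 65(27):3373--3376, 1990.

\bibitem{NPA} M.~Navascu\'es, S.~Pironio and A.~Ac\'in. A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations. \textit{New J.\ Phys.} 10:073013, 2008.

\bibitem{Paddock} C.~Paddock. Rounding near-optimal quantum strategies for nonlocal games to strategies using a maximally entangled state. arXiv:2203.02525, 2022.

\bibitem{Slofstra} W.~Slofstra. The set of quantum correlations is not closed. \textit{Forum Math.\ Pi} 7:e1, 2019.

\bibitem{TV} A.~Taller and T.~Vidick. Approximating the quantum value of an LCS game is RE-hard. arXiv:2507.22444, 2025.

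\bibitem{Tsirelson} B.~S.~Tsirelson. Quantum generalizations of Bell's inequality. \textit{Lett.\ Math.\ Phys.} 4:93--100, 1980.

\bibitem{Vidick} T.~Vidick. Almost synchronous quantum correlations. \textit{J.\ Math.\ Phys.} 63:022201, 2022.

\bibitem{VW} T.~Vidick and S.~Wehner. More nonlocality with less entanglement. \textit{Phys.\ Rev.\ A} 83:052310, 2011.

\end{thebibliography}

\end{document}
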